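# A de Rham model for twisted equivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group $G$ act on a manifold carrying an equivariant bundle gerbe. We glue the localized twisted de Rham complexes of Tu and Xu into a global complex, and prove that it computes the equivariant Hochschild and periodic cyclic homology of the gerbe algebra. We then prove that the Chern character identifies its cohomology with twisted equivariant K-theory tensored with the smooth class functions. This proves the quasi-isomorphism conjecture and the Atiyah–Hirzebruch conjecture of Tu and Xu, after necessary corrections to their gluing maps and their chain map. We also determine the kernel of the Chern character, which can contain non-torsion classes.

## 1. Introduction

Let $G$ be a compact Lie group, not necessarily connected, let $M$ be a $G$-manifold, and let $\alpha\in H^3_G(M;\mathbb Z)$. The class $\alpha$ is represented by an equivariant bundle gerbe [TX2, §2.3]. Let $A$ be the smooth convolution algebra of the gerbe and $\bar A$ its $C^*$-completion. Twisted equivariant K-theory is $K^*_{G,\alpha}(M)=K^G_*(\bar A)$ [TXL]. We write $R(G)$ for the representation ring and $S=C^\infty(G)^G$ for the smooth class functions.

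### Known results

* For $\alpha=0$ and $M$ compact, Block [Bl] and Brylinski [Br] identified $HP^G_*(C^\infty(M))$ with $K_G^*(M)\otimes_{R(G)}S$. Block and Getzler [BG] computed it by global equivariant differential forms; see also [BBM, DV].
* For trivial $G$, Mathai and Stevenson [MS] proved the twisted analogue. Tu and Xu [TX1] extended it to orbifolds.
* For general $G$ and $\alpha$, Freed, Hopkins and Teleman [FHT] computed the *formal completion* of $K^*_{G,\alpha}(M)\otimes\mathbb C$ at each conjugacy class. They suggested twisted equivariant cyclic homology as a global target for the Chern character.
* Tu and Xu [TX2] attached to each $g\in G$ a flat line bundle $(L^g,\nabla^g)$ on the fixed set $M^g$. They formed the complex $\bar\Omega_g$ of germs at $X=0$ of $G^g$-equivariant maps $\mathfrak g^g\to\Omega(M^g,L^g)$, with differential
$$\delta_g=\nabla^g+\iota_X+\eta(X).$$
Here $G^g$ is the centralizer of $g$, and $\eta(X)=\eta_3+\eta_1(X)$ is the equivariant 3-curvature. Their main theorem asserts the existence of an equivariant family of chain maps from the periodic complex of $A$ to the complexes $\bar\Omega_g$.

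Tu and Xu made three conjectures [TX2, Conjectures 5.5, 5.9, 5.10]:

1. Nearby bundles $L^g$ are isomorphic as flat bundles, so that the $\bar\Omega_g$ can be glued.
2. The glued complex computes $HP^G_*(A)$.
3. The glued complex computes $K^*_{G,\alpha}(M)\otimes_{R(G)}S$.

I know of no later work that settles these conjectures.

### New results

The following theorems hold for every equivariant bundle gerbe on every $G$-manifold. If $M$ is not compact, all theories have compact supports. The pseudo-étale structure used in [TX2] is not needed.

**Theorem A.** *There is a complex $(\mathcal A(M),\delta)$ of $S$-modules whose localization at each $g$ is $(\bar\Omega_g,\delta_g)$. It is glued by isomorphisms $\phi_{g,X}:L^{ge^X}\to L^g$, defined over the common fixed set of $g$ and $X\in\mathfrak g^g$, which satisfy*
$$(\nabla^g+\eta_1(X))\,\phi_{g,X}=\phi_{g,X}\,\nabla^{ge^X}.$$
*Flat gluing isomorphisms do not exist in general, so the first conjecture is false.*

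**Theorem B.** *There are explicit $S$-linear maps $\tau^j$ from equivariant Hochschild $n$-chains of $A$ to forms of degree $n+2j$ in $\mathcal A(M)$ such that*
$$\sum_{j\ge0} u^j\tau^j:\ \big(C^G_\bullet(A)[[u]],\,b+uB\big)\longrightarrow\big(\mathcal A(M)[[u]],\ \iota+u(\nabla+\eta_1)+u^2\eta_3\big)$$
*is a quasi-isomorphism. The maps $\tau^0$ and $\tau=\sum_j\tau^j$ induce isomorphisms*
$$HH_n^G(A)\cong H_n(\mathcal A(M),\iota),\qquad HP^G_*(A)\cong H^*(\mathcal A(M),\delta).$$

**Theorem C.** *The equivariant Chern character and $\tau$ are isomorphisms*
$$K^*_{G,\alpha}(M)\otimes_{R(G)}S\ \xrightarrow{\ \cong\ }\ HP^G_*(A)\ \xrightarrow{\ \cong\ }\ H^*(\mathcal A(M),\delta).$$
*In particular, $H^*(\bar\Omega_g,\delta_g)\cong K^*_{G,\alpha}(M)\otimes_{R(G)}S_{(g)}$, where $S_{(g)}$ is the ring of germs of class functions at $g$.*

**Corollary D.** *A class in $K^*_{G,\alpha}(M)$ has zero Chern character if and only if it is annihilated by a virtual character with no zeros on $G$. There is an example, with $G=U(1)$ and $M$ a closed 3-manifold, in which $K^0_{G,\alpha}(M)=\mathbb Z^2$ and $HP_0^G(A)=0$.*

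The first isomorphism of Theorem C is stated in [TX2, Corollary 5.8]. It is deduced there from a version of the Block–Brylinski theorem for arbitrary topological $G$-algebras. That version fails already for trivial $G$ and the algebra $C(S^1)$, so we give a direct proof.

The pattern of gluing comes from [BG], and the use of parallel transport from [TX2, Remark 5.6]. The map $\tau$ is a formula of JLO type [JLO], in the forms developed in [BG, Go, MS, TX2]. We add to it the moment term of equivariant Chern–Weil theory [BGV]; Remark 5.2 shows why. The use of Koszul resolutions goes back to Connes [Co].

## 2. Preliminaries

### 2.1. Conventions

Manifolds are Hausdorff, second countable and without boundary. Actions are on the left, forms are complex, and commutators are graded. For $X\in\mathfrak g$ put $X_M(x)=\frac d{dt}\big|_0e^{-tX}x$. Let $M^X$ be the zero set of this field and $\iota_X$ the contraction with it. On sections of an equivariant bundle put $\mathcal L_X=\frac d{dt}\big|_0e^{tX}$.

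For $g\in G$ and a sufficiently small invariant ball $\mathfrak u\subset\mathfrak g^g$, two standard facts hold.

**(S1)** The map $G\times_{G^g}\mathfrak u\to G$, $[k,X]\mapsto kge^Xk^{-1}$, is an open embedding. Thus $G^{ge^X}$ is the stabilizer of $X$ in $G^g$.

**(S2)** Inside a given relatively compact invariant open subset of $M$, the set $M^{ge^X}$ equals $M^{g,X}:=M^g\cap M^X$ for all $X\in\mathfrak u$.

The first is the slice theorem. For the second, embed the open set in a unitary representation by the Mostow–Palais theorem, and diagonalize $g$ and $X$ simultaneously.

### 2.2. Gerbes

An equivariant bundle gerbe consists of an equivariant surjective submersion $\pi:Y\to M$ and an equivariant Hermitian line bundle $L$ on $Y^{[2]}=Y\times_MY$. The bundle carries an associative, unitary, equivariant product $L_{y,y'}\otimes L_{y',y''}\to L_{y,y''}$.

By [St] (see [TX2, §2.2]) there exist an invariant multiplicative unitary connection $\nabla^L$ and an equivariant curving. The curving is an imaginary equivariant 2-form $\kappa(X)=\kappa_2+\kappa_0(X)$ on $Y$ with
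$$(\nabla^L+\iota_X)^2-\mathcal L_X=\mathrm{pr}_1^*\kappa(X)-\mathrm{pr}_2^*\kappa(X).\tag{1}$$
The equivariantly closed form $\eta$ on $M$ is defined by
$$\pi^*\eta(X)=(d+\iota_X)\kappa(X).\tag{2}$$
Subscripts denote form degrees, and $\kappa_0,\eta_1$ are linear in $X$. Our $\eta$ corresponds to $-2\pi i\eta_G$ in [TX2]. We fix $\nabla^L$ and $\kappa$.

Let $\mathcal D$ be the bundle of densities along the fibres $Y_x$. Then
$$A=C_c^\infty(Y^{[2]},L\otimes\mathrm{pr}_2^*\mathcal D),\qquad (aa')(y,y'')=\int_{y'}a(y,y')\,a'(y',y'').$$
An invariant positive section of $\mathcal D$ identifies $A$ with the algebra of [TX2] and defines its involution.

### 2.3. Equivariant chains

A tensor product of spaces of compactly supported smooth sections means the space of such sections over the product manifold. We write formulas on elementary tensors; they extend by continuity.

Let $A^+=A\oplus\mathbb C$. For $n\ge1$, let $C_n^G(A)$ be the space of smooth maps $c:G\to A^+\otimes A^{\otimes n}$ with $c(k\gamma k^{-1})=k\cdot c(\gamma)$. For $n=0$, use $A$ in place of $A^+$. At $\gamma\in G$ the differentials are
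$$b(a_0\otimes\cdots\otimes a_n)=\sum_{i<n}(-1)^ia_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n+(-1)^n(\gamma^{-1}a_n)a_0\otimes\cdots\otimes a_{n-1},$$
$$B(a_0\otimes\cdots\otimes a_n)=\sum_{i=0}^n(-1)^{ni}\,1\otimes\gamma^{-1}a_{n-i+1}\otimes\cdots\otimes\gamma^{-1}a_n\otimes a_0\otimes\cdots\otimes a_{n-i},$$
with $B=0$ when $a_0=1$. The homology of $b$ is $HH^G_*(A)$. As usual, $HP_*^G(A)$ is the homology of $b+B$ on the product $\prod_nC^G_n(A)$.

### 2.4. Three elementary tools

**Localization.** For an $S$-module $N$ put $N_{(g)}=N/J_gN$, where $J_g$ is the ideal of class functions vanishing near $g$. Invariant cutoff functions show that this functor is exact. Partitions of unity show that $N=0$ if all $N_{(g)}$ vanish. So quasi-isomorphisms can be detected after localization.

**Koszul lemma.** Let $0$ be a regular value of $w:W\to\mathbb R^m$. The Koszul complex of $w_1,\dots,w_m$ on compactly supported sections of a vector bundle over $W$ resolves the compactly supported sections over $w^{-1}(0)$. The same holds for germs at a point. This follows from Hadamard's lemma and a partition of unity.

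**Perturbation lemma.** Let $\partial$ be a differential on $\prod_{n\ge0}V_n$ of the form $\partial_{-1}+\partial_1+\partial_3+\cdots$, where $\partial_i$ has degree $i$. If $\partial_{-1}$ is acyclic, so is $\partial$. Indeed, the lowest component of a cycle is a $\partial_{-1}$-boundary. One removes it and repeats, and the process converges in the product.

## 3. Calculus of kernels

### 3.1. The equivariant curvature

Let $s:U\to Y$ be a local section of $\pi$. Put $E_y=L_{y,s\pi y}$, with the induced connection, and put $\beta=s^*\kappa_2$. Then $L_{y,y'}=\mathrm{Hom}(E_{y'},E_y)$, and by (1) and (2),
$$F^E=\kappa_2-\pi^*\beta,\qquad d\beta=\eta_3 .$$
Over $U$, an element $a\in A$ is a family of smoothing operators $a_x$ on $C_c^\infty(Y_x,E)$. The algebra $\bar A$ is the completion of $A$ for the norm $\sup_x\|a_x\|$, where $\|a_x\|$ is the operator norm on $L^2(Y_x,E)$.

Let $\Omega_A$ be the graded algebra of compactly supported kernels with coefficients in $\Lambda T^*M$. Over $U$ it acts on $\mathcal E=C_c^\infty(Y_U,\pi^*\Lambda T^*M\otimes E)$.

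Choose an invariant horizontal distribution for $\pi$, with horizontal lift $v\mapsto v^H$. It need not be integrable or complete. Define a connection and an operator on $\mathcal E$ by
$$\nabla^{\mathcal E}_v=\nabla^E_{v^H},\qquad \ell_X=\nabla^E_{X_Y}-\kappa_0(X),$$
where $\ell_X$ acts on the form coefficients by the Lie derivative.

The commutator with $\nabla^{\mathcal E}$ differentiates kernels along horizontal lifts, using $\nabla^L$ and the Lie derivative of densities. It is therefore a globally defined invariant derivation $\nabla$ of $\Omega_A$. The degree zero part of (1) says that $[\ell_X,\omega]=\mathcal L_X\omega$ for $\omega\in\Omega_A$. Put
$$D=\nabla+\iota_X,\qquad \Theta(X)=(\nabla^{\mathcal E}+\iota_X)^2-\ell_X+\beta .$$
Expanding gives $\Theta(X)=\Theta_2+\mu(X)$, where
$$\Theta_2(v,w)=\nabla^E_{[v^H,w^H]-[v,w]^H}+\kappa_2(v^H,w^H),\qquad \mu(X)=\nabla^E_{X_M^H-X_Y}+\kappa_0(X).$$
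Only vertical derivatives occur, and their action on kernels is given by $\nabla^L$. So left and right multiplication by $\Theta(X)$ are globally defined on $\Omega_A$, and they depend equivariantly on $X$.

**Lemma 3.1.** *We have $D^2\omega=\mathcal L_X\omega+[\Theta(X),\omega]$ and $[D,\Theta(X)]=\eta(X)$.*

*Proof.* The first identity follows from the definition of $\Theta$, since $\beta$ is central. For the second, invariance gives $[X_Y,v^H]=[X_M,v]^H$. Hence by (2),
$$[\ell_X,\nabla^{\mathcal E}](v)=F^E(X_Y,v^H)+v^H\kappa_0(X)=(\eta_1(X)-\iota_X\beta)(v).\tag{3}$$
Since $[\ell_X,\iota_X]=0$, we obtain
$$[\nabla^{\mathcal E}+\iota_X,\Theta(X)]=\eta_1(X)-\iota_X\beta+(d+\iota_X)\beta=\eta(X).\qquad\square$$

The operator $\mu(X)$ is a vertical covariant derivative plus a function, both linear in $X$. So $e^{-t\mu(X)}$ is a transport operator along a flow. The flow may be incomplete, but on a given compact set and for a given bounded time it exists once $X$ is small. **We use exponentials only on compactly supported kernels, for bounded total time and small $X$.**

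Since $\Theta_2$ has positive form degree, $e^{-t\Theta(X)}$ is defined by a finite Duhamel series. It is the unique solution operator of $\dot\omega=-\Theta(X)\omega$. Since $\eta$ is central, Lemma 3.1 gives
$$[D,e^{-t\Theta(X)}]=-t\,\eta(X)\,e^{-t\Theta(X)}.\tag{4}$$

All these constructions commute with restriction to a closed subgroup and to a submanifold invariant under that subgroup.

### 3.2. Lifts and traces

Suppose $E$ is defined over $x$ and $\gamma x$. A *lift* of $\gamma\in G$ at $x$ is a unitary bundle map $\tilde\gamma:E|_{Y_x}\to E|_{Y_{\gamma x}}$ which covers $\gamma$ and induces the given action on $L$. Thus $\gamma\cdot a=\tilde\gamma a\tilde\gamma^{-1}$.

A lift is determined by its value on one line $E_y$, and this value is arbitrary, so the lifts form a circle. If $\gamma x=x$, this circle is the unit circle of $L_{\gamma y,y}$ and does not depend on $E$. Over $M^\gamma$, a lift conjugates $\Theta(X)$ into $\Theta(\mathrm{Ad}_\gamma X)$.

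For $x\in M^g$, let $L^g_x$ be the line of functions $f$ on the lifts of $g$ that satisfy $f(z\tilde g)=zf(\tilde g)$ for $z\in U(1)$. Let $\tilde g$ be a smooth local family of lifts over $M^g$. Invariance of $\nabla^L$ and of the horizontal distribution gives $[\nabla^{\mathcal E},\tilde g]=\theta\tilde g$ for a scalar 1-form $\theta$ on the base. Put
$$(\nabla^gf)(\tilde g)=d(f(\tilde g))-\theta f(\tilde g).$$
Then $\pi^*(L^g,\nabla^g)$ is the pullback of $(L,\nabla^L)$ by $y\mapsto(y,gy)$. This is the line bundle of [TX2].

Define $\mathrm{Tr}_g:\Omega_A\to\Omega_c(M^g,L^g)$ by
$$(\mathrm{Tr}_g\,\omega)(\tilde g)=\mathrm{Tr}(\tilde g\,\omega|_{M^g}),$$
where $\mathrm{Tr}$ integrates a kernel over the diagonal of each fibre. This fibre trace is cyclic and satisfies $d\,\mathrm{Tr}=\mathrm{Tr}\,[\nabla^{\mathcal E},\cdot\,]$. Therefore, for $X\in\mathfrak g^g$,
$$\mathrm{Tr}_g(\omega\omega')=(-1)^{|\omega||\omega'|}\mathrm{Tr}_g((g^{-1}\omega')\omega),\qquad \mathrm{Tr}_g\,D=(\nabla^g+\iota_X)\mathrm{Tr}_g .\tag{5}$$
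Since $\tilde g$ commutes with $\Theta(X)$, the map $\mathrm{Tr}_g$ kills commutators with $\Theta(X)$ and with its exponentials.

The map $\mathrm{Tr}_g$ is surjective, so Lemma 3.1 gives $(\nabla^g+\iota_X)^2=\mathcal L_X$. Hence $\delta_g^2=0$ on $\bar\Omega_g$. When $M$ is not compact, we require each element of $\bar\Omega_g$ to have a representative whose values are supported in one compact set.

## 4. The global complex

Let $X\in\mathfrak g^g$. Over $M^{g,X}$ the field $X_Y$ is vertical and complete, and $\mu(X)=-\ell_X$. Since $[\ell_X,\cdot\,]=\mathcal L_X$, the operator $e^{\ell_X}$ is a lift of $e^X$. Over $M^{g,X}$ define
$$\phi_{g,X}:L^{ge^X}\to L^g,\qquad(\phi_{g,X}f)(\tilde g)=f(\tilde g\,e^{\ell_X}).$$
This is parallel transport along $t\mapsto(y,ge^{tX}y)$, corrected by the exponential of $\kappa_0(X)$. It does not depend on the horizontal distribution.

**Lemma 4.1.** *The maps $\phi_{g,X}$ are $G$-equivariant, and:*

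1. *$\phi_{g,X+X'}=\phi_{g,X}\,\phi_{ge^X,X'}$ on $M^{g,X}\cap M^{X'}$, for commuting $X,X'\in\mathfrak g^g$;*
2. *$(\nabla^g+\eta_1(X))\,\phi_{g,X}=\phi_{g,X}\nabla^{ge^X}$.*

*Proof.* Equivariance is clear. In statement 1, the lifts $e^{t\ell_X}$ commute with $\mu(X')=-\ell_{X'}$, so $e^{\ell_{X+X'}}=e^{\ell_X}e^{\ell_{X'}}$.

For statement 2, note that $\iota_X\beta=0$ on $M^{g,X}$. So (3) gives $[\nabla^{\mathcal E},e^{\ell_X}]=-\eta_1(X)e^{\ell_X}$. If $\theta$ is the 1-form attached to $\tilde g$, the form attached to $\tilde ge^{\ell_X}$ is therefore $\theta-\eta_1(X)$. ∎

**Definition 4.2.** The space $\mathcal A(M)$ consists of the families $\omega=(\omega_g)_{g\in G}$, with $\omega_g\in\bar\Omega_g$, which are supported in a common compact subset of $M$ and satisfy two conditions.

* For all $g,k\in G$, we have $k\cdot\omega_g=\omega_{kgk^{-1}}$.
* For each $g$ and all sufficiently small $X\in\mathfrak g^g$,
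$$\omega_g(X+X')=\phi_{g,X}\,\omega_{ge^X}(X')\quad\text{on }M^{g,X},\tag{6}$$
as germs in $X'\in\mathfrak g^{ge^X}$.

This space is graded by form degree. It is an $S$-module by $(f\omega)_g(X)=f(ge^X)\omega_g(X)$.

On $M^{g,X}$ we have $\iota_{X+X'}=\iota_{X'}$ and $\eta(X+X')=\eta(X')+\eta_1(X)$. By Lemma 4.1, the extra term $\eta_1(X)$ exactly compensates for the failure of $\phi_{g,X}$ to be flat. So $\delta=(\delta_g)$ preserves $\mathcal A(M)$. Its components $\iota$, $\nabla+\eta_1$ and $\eta_3$ have degrees $-1$, $1$ and $3$.

**Proposition 4.3.** *The map $\omega\mapsto\omega_g$ induces an isomorphism $\mathcal A(M)_{(g)}\cong\bar\Omega_g$.*

*Proof.* If $\omega_g=0$, then $\omega_h=0$ for all $h$ near the class of $g$, by (6), (S1) and (S2). Hence $\omega\in J_g\mathcal A(M)$.

For surjectivity, represent a germ by a map $\omega$ on a ball $\mathfrak u$ for which (S1) holds and (S2) holds near the support. Multiply $\omega$ by an invariant cutoff function on $\mathfrak u$ that equals $1$ near $0$. For $X\in\mathfrak u$ put $\omega_{ge^X}(X')=\phi_{g,X}^{-1}\omega(X+X')$. Extend this family by conjugation and then by zero. It is well defined by (S1), and it satisfies (6) by Lemma 4.1. ∎

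This proves Theorem A except for its last sentence, which is proved in §9.

## 5. The chain map

Fix $g$ and a small $X\in\mathfrak g^g$. Write $\gamma=ge^X$ and $\Theta=\Theta(X)$. Put
$$\sigma_t\omega=e^{-t\Theta}(e^{-tX}\cdot\omega)e^{t\Theta},\qquad T(\omega)=\mathrm{Tr}_g(\omega\, e^{-\Theta}).$$
By Lemma 3.1 and (4), the maps $\sigma_t$ are multiplicative, commute with $D$ and $\gamma$, and satisfy
$$\sigma_s\sigma_t=\sigma_{s+t},\qquad \tfrac d{dt}\sigma_t=-\sigma_tD^2 .$$
From (4) and the properties of $\mathrm{Tr}_g$ we obtain
$$T(D\omega)=\delta_gT(\omega),\tag{7}$$
$$T(\omega\,\sigma_1\omega')=(-1)^{|\omega||\omega'|}\,T((\gamma^{-1}\omega')\,\omega),\tag{8}$$
$$T(\sigma_t\omega)=T(e^{-tX}\cdot\omega).\tag{9}$$
Identity (8) also holds for $\omega=1$.

Let $\Delta_n=\{0\le t_1\le\dots\le t_n\le1\}$, and put
$$\langle\omega_0,\dots,\omega_n\rangle=\int_{\Delta_n}T(\omega_0\,\sigma_{t_1}\omega_1\cdots\sigma_{t_n}\omega_n)\,dt .$$
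For a chain $c$ with $c(\gamma)=a_0\otimes\dots\otimes a_n$, define
$$\tau_g(c)(X)=\langle a_0,Da_1,\dots,Da_n\rangle.\tag{10}$$
This has components in form degrees $n,n+2,\dots$, so it vanishes for $n>\dim M$. Let $\tau_g^j(c)$ be its component of degree $n+2j$.

**Proposition 5.1.** *The family $\tau=(\tau_g)$ is an $S$-linear map to $\mathcal A(M)$, and $\delta\tau=\tau(b+B)$.*

*Proof.* **The operator $b$.** By (7),
$$\delta_g\tau_g(c)=\langle Da_0,\dots,Da_n\rangle+\sum_{i=1}^n(-1)^{i-1}\langle a_0,Da_1,\dots,D^2a_i,\dots,Da_n\rangle .$$
Integration in $t_i$ replaces $\sigma_{t_i}D^2a_i$ by $\sigma_{t_{i-1}}a_i-\sigma_{t_{i+1}}a_i$, where $t_0=0$ and $t_{n+1}=1$. The first resulting term contains $a_0a_1$. Adjacent middle terms combine into $(-1)^iD(a_ia_{i+1})$. By (8), the last term is $(-1)^n\langle(\gamma^{-1}a_n)a_0,Da_1,\dots,Da_{n-1}\rangle$. Thus
$$\delta_g\tau_g(c)=\tau_g(bc)+\langle Da_0,\dots,Da_n\rangle.\tag{11}$$
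We have not yet used the equivariance of $c$.

**The operator $B$.** The $i$-th term of $\tau_g(Bc)$ is an integral over $(s_1,\dots,s_{n+1})\in\Delta_{n+1}$. Move its first $i$ factors to the end by (8). The resulting sign cancels $(-1)^{ni}$, and the integrand becomes
$$T\big(\sigma_{s_{i+1}}Da_0\cdots\sigma_{s_{n+1}}Da_{n-i}\ \sigma_{1+s_1}Da_{n-i+1}\cdots\sigma_{1+s_i}Da_n\big).$$
Put $s=s_{i+1}$, and write the time attached to $a_j$ as $s+t_j$. The domain becomes the set where $t\in\Delta_n$ and $t_{n-i}\le1-s\le t_{n-i+1}$. For $i=0,\dots,n$ these domains tile $[0,1]\times\Delta_n$. Hence
$$\tau_g(Bc)=\int_0^1\!\int_{\Delta_n}T\big(\sigma_s(Da_0\,\sigma_{t_1}Da_1\cdots\sigma_{t_n}Da_n)\big)\,dt\,ds .$$
By (9) we may replace $\sigma_s$ by $e^{-sX}$. This element centralizes $\gamma$, so it fixes $c(\gamma)$. Therefore $\tau_g(Bc)=\langle Da_0,\dots,Da_n\rangle$.

**Gluing.** Equivariance, $S$-linearity and the support condition are clear. It remains to check (6). Let $h=ge^X$ and let $X'\in\mathfrak g^h$ be small. Over $M^{g,X}$ we have $\Theta(X+X')=\Theta(X')-\ell_X$, and the two summands commute. Conjugation by $e^{t\ell_X}$ is the action of $e^{tX}$. Hence the maps $\sigma_t$ for $X+X'$ and for $X'$ coincide over $M^{g,X}$. Finally, $e^{\ell_X}$ commutes with $\tilde g$, so
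$$\mathrm{Tr}\big(\tilde g\,\omega\,e^{-\Theta(X+X')}\big)=\mathrm{Tr}\big(\tilde ge^{\ell_X}\,\omega\,e^{-\Theta(X')}\big).$$
This gives (6). ∎

**Remark 5.2.** The formula in [TX2, §3.3] has only a 2-form in the exponent. The moment $\mu(X)$ cannot be omitted. Take $M$ to be a point and $Y=G=U(1)$, and let $e_{ij}\in A$ be the matrix units for the Fourier basis. The chain $c=e_{01}\otimes e_{10}$ is equivariant, and $(bc)(\gamma)=e_{00}-\gamma^{\pm1}e_{11}$. Without $\mu$, the formula at $g=1$ sends the boundary $(b+B)c$ to $1-e^{\pm X}\neq0$. But the target has zero differential.

## 6. Proof of Theorem B

It suffices to prove that
$$\tau^0:(C^G_\bullet(A),b)\to(\mathcal A(M),\iota)$$
is a quasi-isomorphism. The periodic statement then follows from the perturbation lemma, applied to the mapping cone. For the statement over $\mathbb C[[u]]$, separating degrees in Proposition 5.1 shows that $\sum u^j\tau^j$ is a chain map. Its cone is then acyclic by successive approximation in powers of $u$.

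### Step 1. Reduction to a local statement

Localize at $g$. By (S1), chains become germs at $0$ of $G^g$-equivariant functions of $X\in\mathfrak g^g$. We continue to write $\gamma=ge^X$.

For an $A$-bimodule $N'$, let $C(N')=N'\otimes A^{\otimes\bullet}$ be its Hochschild complex. Let $N'^{\circ}$ be $N'$ with the left action replaced by zero. Put $N=C_c^\infty(\mathfrak g^g)\otimes A$, with bimodule structure
$$(a\cdot n\cdot a')(X)=(\gamma^{-1}a)\,n(X)\,a' .$$

The localized chains with $a_0\in A$ form a subcomplex. It consists of the $G^g$-invariant germs at $X=0$ in $C(N)$. Up to a shift and a sign, the quotient complex consists of the invariant germs in $C(N^\circ)$.

By (11), the identity $\iota\tau_g^0=\tau^0_gb$ holds without equivariance. Taking invariants is exact, by averaging. So it suffices to prove two statements about germs at $X=0$:

* **(a)** $C(N^\circ)$ is acyclic.
* **(b)** $\tau_g^0$ is a quasi-isomorphism from $C(N)$ to $\big(C_c^\infty(\mathfrak g^g)\otimes\Omega_c(M^g,L^g),\iota\big)$.

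Let $C^\infty(\mathfrak g^g\times M)$ act on chains through the factor $N$. The differentials and $\tau_g^0$ are linear for this action. By a partition of unity, it is enough to prove (a) and (b) on the stalk at $(0,x)$, for each $x\in M$.

### Step 2. A finite resolution

Let $U'$ be a small coordinate ball about $x$ if $gx=x$. Otherwise let it be a disjoint union of such balls about $x$ and $gx$. Choose $E$ over $U'$, and an open embedding $z:U'\to\mathbb R^m$ with $z(x)=0$. If $gx=x$, choose $z$ so that $g$ acts linearly.

Let $U\Subset U'$ be open and contain $x$ and $gx$. Choose balls $U_0\subset U$ about $x$ and $\mathfrak u\subset\mathfrak g^g$ about $0$ such that $\gamma U_0\subset U$ for all $X\in\mathfrak u$. Since $\mathfrak u\times U_0$ is contractible, there is a smooth family of lifts $\tilde\gamma$ over it.

Let $N_0\subset N$ be the sub-bimodule of elements with compact support over $\mathfrak u\times U_0$. The complexes $C(N_0)$ and $C(N)$ have the same stalk at $(0,x)$. Put
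$$P=C_c^\infty(Y_U,E),\qquad Q=C_c^\infty(Y_{U_0},E^*\otimes\mathcal D),\qquad F=C_c^\infty(\mathfrak u)\otimes P\otimes Q .$$
The algebra $A$ acts on $P$ from the left and on $Q$ from the right, so $F$ is a bimodule. Write $\langle q,p\rangle$ for the fibre integral of $qp$, and $|p\rangle\langle q|\in A$ for the kernel $p(y)q(y')$ on $Y^{[2]}$.

On $\mathfrak u\times Y_U\times Y_{U_0}$, the functions
$$w_i=z_i(\pi y)-z_i(\gamma\pi y')$$
cut out the submanifold $\pi y=\gamma\pi y'$ transversally. Restriction to this submanifold, followed by $\tilde\gamma^{-1}$, is a bimodule map $F\to N_0$. The Koszul lemma gives an exact sequence of bimodules
$$0\to F\otimes\Lambda^m\mathbb C^m\to\cdots\to F\otimes\mathbb C^m\to F\to N_0\to0 .\tag{12}$$
It remains exact after tensoring with $A^{\otimes n}$, by the same lemma on the product manifold.

### Step 3. The homology of $C(F)$

Choose compactly supported sections $p_0$ of $E$ and $q_0$ of $E^*\otimes\mathcal D$ over $Y_{U'}$, with $\langle q_0,p_0\rangle=1$ on $U$. We suppress the parameter $X$ and write elements of $C(F)$ as $q\otimes a_1\otimes\dots\otimes a_n\otimes p$.

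The chains whose factor $q$ is supported over a given compact subset of $U_0$ form a subcomplex. Take $\chi\in C_c^\infty(U_0)$ equal to $1$ on that compact set, and put
$$\mathsf s(q\otimes a_1\otimes\dots\otimes p)=\chi q_0\otimes|p_0\rangle\langle q|\otimes a_1\otimes\dots\otimes p .$$
On this subcomplex $b\mathsf s+\mathsf sb=1$ in positive degrees. In degree zero,
$$b\mathsf s(q\otimes p)=q\otimes p-\chi q_0\otimes p_0\langle q,p\rangle .$$
Every chain lies in such a subcomplex. Hence $C(F)$ is a resolution of $C_c^\infty(\mathfrak u\times U_0)$, with augmentation $q\otimes p\mapsto\langle q,p\rangle$.

On $C(F^\circ)$ the same formula gives $b\mathsf s+\mathsf sb=1$ in all degrees. Together with (12), this proves (a).

### Step 4. Comparison with a Koszul complex

Put $\mathbf e=|p_0\rangle\langle q_0|$ and $\zeta_i=z_i\mathbf e$. These are commuting elements of $A$. The element $\mathbf e$ acts idempotently on both sides of $F$ and of $N_0$.

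For $N'=F$ or $N_0$, let $\mathrm{Kos}(N')=\mathbf eN'\mathbf e\otimes\Lambda[\xi_1,\dots,\xi_m]$ be the Koszul complex of the operators $n\mapsto n\zeta_i-\zeta_in$. Antisymmetrization,
$$\epsilon(n\,\xi_{i_1}\cdots\xi_{i_k})=\sum_{\nu\in\mathfrak S_k}\mathrm{sgn}(\nu)\ n\otimes\zeta_{i_{\nu(1)}}\otimes\dots\otimes\zeta_{i_{\nu(k)}},$$
is a chain map $\mathrm{Kos}(N')\to C(N')$, natural in $N'$.

We have $\mathbf eF\mathbf e=C_c^\infty(\mathfrak u\times U\times U_0)\,p_0\otimes q_0$, and $\mathrm{Kos}(F)$ is the Koszul complex of the diagonal. So it also resolves $C_c^\infty(\mathfrak u\times U_0)$. The map $\epsilon$ respects the two augmentations, so it is a quasi-isomorphism for $F$. Both $\mathrm{Kos}$ and $C$ carry (12) to exact sequences of complexes. Therefore $\epsilon$ is a quasi-isomorphism for $N_0$ as well. It is linear over smooth functions, so this remains true on stalks.

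Moreover $\mathbf eN_0\mathbf e=C_c^\infty(\mathfrak u\times U_0)\,n_0$, where $n_0=\tilde\gamma^{-1}(p_0\otimes q_0)$. Thus $\mathrm{Kos}(N_0)$ is the Koszul complex of the functions
$$v_i(X,x')=z_i(x')-z_i(\gamma x').$$
It remains to show that $\tau_g^0\epsilon$ is a quasi-isomorphism on the stalk at $(0,x)$.

### Step 5. The stalk computation

If $gx\ne x$, some $v_i$ is invertible at $(0,x)$, so the source is acyclic. The stalk of the target is zero.

Suppose $gx=x$. Write $z=(z',z'')$, where $g(z',z'')=(z',g''z'')$ and $1-g''$ is invertible. Split $v$ and $\xi$ accordingly. The functions $v''$ vanish on $\mathfrak u\times M^g$, because $\gamma$ preserves $M^g$. Also $\partial v''/\partial z''=1-g''$ at $(0,x)$. So near this point they cut out $\mathfrak u\times M^g$ transversally.

Let $\mathcal O$ be the local ring of germs at $(0,x)$ of smooth functions on $\mathfrak u\times M^g$. Restrict to $M^g$ and set $\xi''=0$. By the Koszul lemma, this is a surjective quasi-isomorphism from the stalk of $\mathrm{Kos}(N_0)$ onto the Koszul complex $\mathcal O\otimes\Lambda[\xi']$ of $v'$.

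Formula (10) uses only the restrictions of the $a_i$ to $M^g$, and $\zeta''$ vanishes there. Hence $\tau^0_g\epsilon$ factors through an $\mathcal O$-linear chain map $\psi$ from $\mathcal O\otimes\Lambda[\xi']$ to the stalk of the target. Both are free $\mathcal O$-modules of the same finite rank.

At the point $(0,x)$ we have $\mu=0$, $\nabla\zeta_i=dz_i\,\mathbf e$ and $\mathrm{Tr}(\tilde gn_0)=1$. Since $\Delta_k$ has volume $1/k!$, at this point
$$\psi(\xi'_{i_1}\cdots\xi'_{i_k})(\tilde g)=dz'_{i_1}\cdots dz'_{i_k}.$$
So $\det\psi$ is a unit of $\mathcal O$, and $\psi$ is an isomorphism. This proves (b), and hence Theorem B. ∎

## 7. Smooth class functions

Put $R=R(G)\otimes\mathbb C$. Let $H\subset G$ be a closed subgroup, and put $R_H=R(H)\otimes\mathbb C$. Let $\tilde H$ be a central extension of $H$ by $U(1)$. Let $S_1$ be the space of smooth class functions on $\tilde H$ of weight one, meaning $f(zh)=zf(h)$ for $z\in U(1)$. Let $R_1\subset S_1$ be the span of the characters of weight one.

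**Proposition 7.1.** *The ring $S$ is flat over $R(G)$, and multiplication $R_1\otimes_RS\to S_1$ is an isomorphism.*

We use four published theorems.

* **Segal [Se].** The representation ring of a compact Lie group is Noetherian, and $R(H)$ is a finite $R(G)$-module.
* **Schwarz [Sch].** A smooth invariant function on a real representation of a compact Lie group is a smooth function of finitely many real invariant polynomials.
* **The division theorem [Mat].** Let $P(t,a)=t^d+a_1t^{d-1}+\dots+a_d$. Every smooth function $\Phi(t,y)$ on $\mathbb R\times\mathbb R^k$ can be written as $Q(t,y,a)P(t,a)+\sum_{j<d}r_j(y,a)t^j$, with $Q$ and $r_j$ smooth and $a\in\mathbb R^d$.
* **Malgrange [Mal, Ch. VI].** Let $v_1,\dots,v_r$ be real analytic maps from an analytic manifold to $\mathbb C^n$. A smooth map is a $C^\infty$-linear combination of the $v_i$ if, at every point, its Taylor series is a combination of theirs with formal power series coefficients.

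The ring $R(\tilde H)\otimes\mathbb C$ is Noetherian and graded by weight. So $R_1$ is finite over $R_H$, and therefore over $R$.

*Proof of Proposition 7.1.* **Surjectivity.** We use a device of Malgrange (see [Po]). Embed $\tilde H\subset\mathrm{End}(V)$ by a faithful unitary representation. Let $\tilde H\times U(1)$ act on $\mathrm{End}(V)\oplus\mathbb C$ by
$$(k,z)(h,w)=(zkhk^{-1},z^{-1}w),$$
where $z$ acts on the first summand as an element of $\tilde H$.

For $f\in S_1$, the function $wf(h)$ on $\tilde H\times\mathbb C$ is invariant, and it extends to an invariant smooth function. By Schwarz's theorem it equals $\Phi(\rho_1,\dots,\rho_l)$, with $\rho_j$ real invariant polynomials. Applying $\partial/\partial w$ at $w=0$ gives
$$f(h)=\sum_j(\partial_j\Phi)(\rho(h,0))\ \partial_w\rho_j(h,0).$$
Here $\partial_w\rho_j(\cdot,0)\in R_1$ and $\rho_j(\cdot,0)\in R_H$.

Each $\rho_j(\cdot,0)$ satisfies a monic equation over $R$. Taking real parts, we may assume that its coefficients are real-valued. Divide successively in each variable by these equations. This writes any smooth function of $\rho(\cdot,0)$ as a finite sum of monomials in $\rho(\cdot,0)$, multiplied by smooth functions of the coefficients. The latter functions lie in $S$, so $f\in S\cdot R_1$.

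**A contraction property.** Let $\mathfrak m\subset R$ be the ideal of functions vanishing at $g\in G$. We claim that
$$R_1\cap\mathfrak m^kC^\infty(\tilde H)=\mathfrak m^kR_1 .\tag{13}$$
Let $\chi$ lie in the left side, and let $\mathcal P$ be the ring of representative functions on $\tilde H$. The completion of $\mathcal P$ at $h\in\tilde H$ is the ring of Taylor series at $h$. By faithful flatness of completion over the local ring, $s_h\chi\in\mathfrak m^k\mathcal P$ for some $s_h\in\mathcal P$ with $s_h(h)\ne0$.

By compactness, a finite sum $s=\sum|s_h|^2$ is positive everywhere, and $s\chi\in\mathfrak m^k\mathcal P$. Project onto class functions of weight one. We obtain $s'\chi\in\mathfrak m^kR_1$, where $s'\in R_H$ is an average of $s$ and hence positive on $H$.

It remains to see that $s'$ is invertible modulo $\mathfrak m^kR_H$. Every maximal ideal of $R_H$ is given by evaluation at a semisimple element $h$ of the complexification $H_{\mathbb C}$. If the ideal contains $\mathfrak mR_H$, then $h$ and $g$ have the same eigenvalues in a faithful representation of $G$. So $h$ generates a relatively compact subgroup of $H_{\mathbb C}$, and is therefore conjugate into $H$. Hence $s'(h)\neq0$. This proves (13).

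**Injectivity and flatness.** Let $N\subset R_1$ be any $R$-submodule, with generators $\chi_1,\dots,\chi_n$ and module of relations $\mathcal K\subset R^n$. We show that the map
$$N\otimes_RS=S^n/S\mathcal K\to S_1$$
is injective. Let $f\in S^n$ satisfy $\sum f_i\chi_i=0$. Fix $g\in G$, and let $\mathfrak m$ be as above.

Schwarz's theorem, applied to conjugation on the endomorphisms of a faithful representation, shows that each element of $S$ is a smooth function of real-valued elements of $R$. Taylor's formula then gives $S=R+\mathfrak m^kS$.

Write $f\equiv p$ modulo $\mathfrak m^kS^n$, with $p\in R^n$. By (13) and the Artin–Rees lemma, there is a constant $c$ such that for all $k\ge c$,
$$\sum p_i\chi_i\in N\cap\mathfrak m^kR_1\subset\mathfrak m^{k-c}N .$$
Thus $f\in\mathcal K+\mathfrak m^{k-c}S^n$ for all $k\geq c$. By Krull's intersection theorem, the Taylor series of $f$ at $g$ lies in the formal module generated by $\mathcal K$.

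Since $g$ was arbitrary, Malgrange's theorem gives $f\in C^\infty(G)\mathcal K$. Averaging the coefficients gives $f\in S\mathcal K$, as required.

Taking $N=R_1$ completes the proof of the isomorphism. Taking $\tilde H=G\times U(1)$ shows that $I\otimes_RS\to S$ is injective for every ideal $I\subset R$. So $S$ is flat over $R$, and hence over $R(G)$. ∎

## 8. Proof of Theorem C

We extend both sides to locally closed invariant sets, compare them on orbits, and finish by a Mayer–Vietoris argument.

### 8.1. Two cohomology theories

Pull all data back to $M\times\mathbb R^n$, for $n\ge0$. For an invariant open set $U$, let $A(U)$, $\bar A(U)$ and $\mathcal A(U)$ be the objects attached to the restricted gerbe. Let $Z=U\setminus U'$ be locally closed, with $U'\subset U$ invariant and open. Put
$$A(Z)=A(U)/A(U'),\qquad\bar A(Z)=\bar A(U)/\bar A(U'),\qquad\mathcal A(Z)=\mathcal A(U)/\mathcal A(U').$$
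Invariant cutoff functions show that these depend only on $Z$. The first and third consist of germs along $Z$. The norm of the second is $\sup_{x\in Z}\|a_x\|$. Define
$$\mathsf k^j(Z)=K^G_{-j}(\bar A(Z))\otimes_{R(G)}S,\qquad\mathsf h^j(Z)=H^j(\mathcal A(Z),\delta).$$

Each of the theories $\mathsf F=\mathsf k,\mathsf h$ has the following properties.

* **Exactness.** A closed invariant subset $Z'\subset Z$ gives a natural long exact sequence
$$\cdots\to\mathsf F^j(Z\setminus Z')\to\mathsf F^j(Z)\to\mathsf F^j(Z')\to\mathsf F^{j+1}(Z\setminus Z')\to\cdots.$$
* **Continuity.** $\mathsf F$ takes increasing unions of open sets, and decreasing intersections of compact sets, to direct limits.
* **Homotopy.** $\mathsf F^*(Z\times[0,1))=0$, and restriction $\mathsf F^*(Z\times\{0\})\to\mathsf F^*(Z)$ is an isomorphism.

For $\mathsf k$ these are standard properties of K-theory, combined with the flatness of $S$. For $\mathsf h$, exactness and continuity follow directly from the definitions.

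For the homotopy property of $\mathsf h$, exactness reduces us to open $Z$. There we use the Poincaré operators $\int_1^t$ and $\int_0^t$ in the last variable. They preserve (6) and anticommute with the parts of $\delta$ pulled back from the other variables.

In particular, the connecting map of $Z\times[0,1)$ gives a suspension isomorphism
$$\Sigma:\mathsf F^{j-1}(Z)\to\mathsf F^j(Z\times(0,1)).$$
For $\mathsf h$, its inverse is integration over $(0,1)$, up to sign.

### 8.2. The Chern character

For a finite-dimensional representation $V$ of $G$, put $A_V(Z)=(A(Z)\otimes\mathrm{End}\,V)^G$, and define $\bar A_V(Z)$ likewise. By the Green–Julg theorem [Ju],
$$K_0^G(\bar A(Z))=\varinjlim_VK_0(\bar A_V(Z)).$$

**Lemma 8.1.** *The map $K_0(A_V(Z))\to K_0(\bar A_V(Z))$ is bijective.*

*Proof.* Let $a$ be a matrix of kernels supported in $K\times_MK$, with $K\subset Y$ compact. Locally on the base, horizontal transport trivializes $\pi$ near $K$. So $a_x$ becomes a smooth family of smoothing operators on a fixed manifold.

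The set of $x$ where $1+a_x$ is invertible is therefore open. On that set, the identity
$$(1+a)^{-1}-1=-a+a(1+a)^{-1}a$$
shows that the left side is a smooth kernel supported in $K\times_MK$. The same holds with additional smooth parameters.

Multiplying such kernels by invariant cutoff functions gives two conclusions. First, a matrix over $A_V(Z)^+$ is invertible if its image over $\bar A_V(Z)^+$ is invertible. Second, if the image of a matrix is close to an idempotent, its Riesz integral is an idempotent over $A_V(Z)^+$.

The image of $A_V(Z)$ is dense, so the second conclusion gives surjectivity. For injectivity, let $p,q$ be idempotents whose images are conjugate after stabilization. Approximate the conjugating element. By the first conclusion we may then assume that the images of $p$ and $q$ are close. The element $qp+(1-q)(1-p)$ is then invertible, and it conjugates $p$ to $q$. ∎

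Write $b_i\in A_V(U)$ as $a_i\otimes m_i$, suppressing sums, and put
$$\mathrm{tr}_V(b_0\otimes\dots\otimes b_n)(\gamma)=\mathrm{tr}(\gamma m_0\cdots m_n)\ a_0\otimes\dots\otimes a_n .$$
Because the $b_i$ are invariant, this map from algebraic chains of $A_V(U)$ to $C^G_\bullet(A(U))$ commutes with $b$ and $B$. The equivariant Chern character is $\mathrm{tr}_V$ applied to the ordinary Chern character of $A_V(U)$. It is $R(G)$-linear, since tensoring $V$ with a representation multiplies $\mathrm{tr}_V$ by its character.

If one of the $b_i$ lies in $A_V(U')$, then $\tau\,\mathrm{tr}_V(b_0\otimes\dots\otimes b_n)$ lies in $\mathcal A(U')$. So Lemma 8.1 gives an $S$-linear map
$$\mathrm{ch}:\mathsf k^0(Z)\to\mathsf h^0(Z).$$
It is natural for open inclusions, for restrictions to closed subsets, and for restrictions to coordinate hyperplanes. We extend it to all degrees $j\le0$ by requiring that it commute with $\Sigma$.

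**The map $\mathrm{ch}$ commutes with all connecting maps in degrees $\le 0$.** For $Z'\subset Z$ closed, form the mapping cone
$$C=(Z\times\{0\})\cup(Z'\times[0,1)).$$
It has two disjoint open subsets, with inclusions
$$i_1:(Z\setminus Z')\times\{0\}\to C,\qquad i_2:Z'\times(0,1)\to C.$$
The complement of the first is $Z'\times[0,1)$, so $i_{1*}$ is an isomorphism. The complement of their union is $Z'\times\{0\}$, so exactness gives $i_{1*}\partial+i_{2*}\Sigma=0$. Thus $\partial=-i_{1*}^{-1}i_{2*}\Sigma$, and each factor commutes with $\mathrm{ch}$.

In degree $-1$ our definition agrees, up to a nonzero normalizing constant, with the usual Chern character of invertible elements. Indeed, that character intertwines the index map of an extension with the connecting map in periodic cyclic homology [Ni], and $\tau\,\mathrm{tr}_V$ commutes with connecting maps.

Call $Z$ *good* if $\mathrm{ch}$ is bijective on $Z$ in all degrees $j\le0$. By Theorem B, it suffices to prove that $M$ is good.

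### 8.3. Orbits are good

Let $x\in M$ have stabilizer $H$. The lifts at $x$ of the elements of $H$ form a central extension $\tilde H$ of $H$ by $U(1)$, which acts on $L^2(Y_x,E)$.

For $\omega\in\mathcal A(Gx)$, define a function $\mathrm{ev}(\omega)$ on $\tilde H$ by evaluating the degree zero part of $\omega_h(0)$ at $x$. Condition (6) gives
$$\mathrm{ev}(\omega)(\tilde he^{\ell_X})=\omega_h(X)(x)(\tilde h)\qquad\text{for small }X\in\mathfrak h^h .$$
By (S1) for $H$, this function is smooth, so it lies in $S_1$. Thus $\mathrm{ev}$ is an $S$-linear chain map to $S_1$, which we place in even degree with zero differential.

**Lemma 8.2.** *The map $\mathrm{ev}:\mathcal A(Gx)\to S_1$ is a quasi-isomorphism.*

*Proof.* Localize at $g$. By Proposition 4.3, the source becomes the complex of germs of equivariant forms along $\{0\}\times(Gx)^g\subset\mathfrak g^g\times M^g$.

The tangent space of $(Gx)^g$ at $x'$ is $(\mathfrak g/\mathfrak g_{x'})^g=\mathfrak g^g/\mathfrak g_{x'}^g$. So $(Gx)^g$ is a finite disjoint union of $G^g$-orbits. The rule $kx\mapsto k^{-1}gk$ matches these orbits with the $H$-conjugacy classes contained in the $G$-class of $g$. Both sides split accordingly.

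After conjugating, we may therefore assume that $g\in H$ and consider only the orbit $O=G^gx$. The corresponding summand of the target consists of germs of $H^g$-equivariant maps $\mathfrak h^g\to L^g_x$.

*Restriction to $O$.* Let $i:O\to M^g$ be the inclusion, and let $r$ be the retraction of an invariant tubular neighbourhood onto $O$. Radial parallel transport identifies $L^g$ with $r^*i^*L^g$ as a flat equivariant bundle. The radial homotopy operator $I$ satisfies $[d+\iota_X,I]=1-r^*i^*$. Hence
$$\eta-r^*i^*\eta=(d+\iota_X)I\eta,\qquad i^*I\eta=0 .$$
Multiplication by $e^{I\eta(X)}$ therefore replaces $\eta$ by $r^*i^*\eta$ in the differential, without changing restrictions to $O$. The operator $I$ anticommutes with multiplication by $r^*i^*\eta$. So it is a homotopy from $1$ to $r^*i^*$ for the new differential, and restriction to $O$ is a quasi-isomorphism.

*Evaluation at $x$.* The complex on $O$ consists of germs of $H^g$-equivariant maps
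$$\mathfrak g^g\to\Lambda(\mathfrak g^g/\mathfrak h^g)^*\otimes L^g_x .$$
Up to sign, $\iota$ is the Koszul differential of the projection $\mathfrak g^g\to\mathfrak g^g/\mathfrak h^g$. By the Koszul lemma and averaging, evaluation is surjective and its kernel is $\iota$-acyclic. By the perturbation lemma, the kernel is $\delta_g$-acyclic. ∎

Put $J=(0,1)^n$, and restrict from $Gx\times J$ to $\{x\}\times J$ and from $G$ to $H$. By Lemma 8.2 and integration over $J$, this gives an isomorphism
$$\mathsf h^0(Gx\times J)\cong S_1\otimes H_c^{\mathrm{even}}(J).$$
In K-theory, the same restriction is the induction isomorphism
$$K_0^G(\bar A(Gx\times J))\cong K_0^H\big(\mathbb K(L^2(Y_x,E))\otimes C_0(J)\big).$$
By Schur's lemma the right side is $\bigoplus_WK_c^0(J)$, where $W$ runs over the irreducible representations of $\tilde H$ of weight one.

Each such $W$ embeds in $C_c^\infty(Y_x,E)\otimes V$ for some representation $V$ of $H$. Indeed, take a nonzero finite-dimensional subrepresentation $W_0\subset C_c^\infty(Y_x,E)$ and put $V=W_0^*\otimes W$. Let $p_W$ be the orthogonal projection onto this copy of $W$. The summand indexed by $W$ is induced by the homomorphism $f\mapsto fp_W$, for $f\in C_c^\infty(J)$.

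On $\{x\}\times J$ we have $\Theta(X)=-\ell_X$, so $\sigma_t=1$. Formula (10) becomes
$$\tau\,\mathrm{tr}_V(f_0p_W\otimes\dots\otimes f_kp_W)=\chi_W\otimes\frac1{k!}f_0\,df_1\cdots df_k .$$
Thus $\mathrm{ch}$ is the tensor product of the multiplication map $R_1\otimes_RS\to S_1$ with the classical Chern character $K^0_c(J)\otimes\mathbb C\to H_c^{\mathrm{even}}(J)$, up to a power of $2\pi i$. It is bijective by Proposition 7.1. Hence every orbit is good.

### 8.4. From orbits to $M$

**Lemma 8.3.** *Let $Z$ be compact and invariant, and let $f:Z\to[0,1]$ be continuous and invariant. If all level sets of $f$ are good, then $Z$ is good.*

*Proof.* Write $Z_I=f^{-1}(I)$. Cut a closed interval $I$ at its midpoint $c$ into halves $I'$ and $I''$. Exactness gives Mayer–Vietoris sequences, compatible with $\mathrm{ch}$:
$$\cdots\to\mathsf F^{j-1}(Z_c)\xrightarrow{\partial}\mathsf F^j(Z_I)\to\mathsf F^j(Z_{I'})\oplus\mathsf F^j(Z_{I''})\to\mathsf F^j(Z_c).$$

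*Surjectivity.* Suppose $w\in\mathsf h^j(Z_I)$ lies in the image of $\mathrm{ch}$ on both halves. The two preimages agree on $Z_c$, because $Z_c$ is good. So they come from a class $a\in\mathsf k^j(Z_I)$. Then $w-\mathrm{ch}\,a$ lies in $\partial\,\mathsf h^{j-1}(Z_c)=\mathrm{ch}\,\partial\,\mathsf k^{j-1}(Z_c)$, and $w$ lies in the image.

A class on $Z$ outside the image would therefore stay outside it on a nested sequence of intervals shrinking to a point. This contradicts continuity and the goodness of the limiting level set.

*Injectivity.* Suppose $\mathrm{ch}\,a=0$ and $a$ vanishes on both halves. Then $a=\partial a'$ for some $a'\in\mathsf k^{j-1}(Z_c)$, and $\mathrm{ch}\,a'$ comes from the two halves. By the surjectivity just proved, applied to the halves, and by injectivity on $Z_c$, the class $a'$ also comes from the two halves. So $a=0$. The same nested-interval argument now proves injectivity on $Z$. ∎

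Let $Z\subset M$ be compact and invariant, and embed it in a representation. Finitely many invariant polynomials $f_1,\dots,f_d$ separate its orbits. Their common level sets in $Z$ are orbits or empty, hence good. By Lemma 8.3 and downward induction on $i$, the common level sets of $f_1,\dots,f_i$ are good. For $i=0$ this says that $Z$ is good.

A relatively compact invariant open set is then good, by the five lemma applied to its closure and boundary. By continuity, $M$ is good. The last assertion of Theorem C follows by localizing at $g$ and using Proposition 4.3. ∎

## 9. The kernel of the Chern character, and an example

Let $a\in K^*_{G,\alpha}(M)$ have annihilator $I\subset R(G)$. By flatness, $S/IS$ embeds in $K^*_{G,\alpha}(M)\otimes_{R(G)}S$, with $1\mapsto a\otimes1$. By Theorem C, $\mathrm{ch}\,a=0$ if and only if $IS=S$. This holds exactly when finitely many $r_i\in I$ have no common zero on $G$. In that case $\sum r_i\bar r_i\in I$ has no zeros. This proves the first assertion of Corollary D.

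For the example, let $Y=T^2\times\mathbb R$, and let $M=Y/\mathbb Z$ be the mapping torus of
$$\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
Let $G=U(1)$ act trivially on $Y$ and $M$. Let $L$ be the trivial line bundle on $Y^{[2]}$ with the trivial connection, and let $g\in G$ act on $L_{n\cdot y,\,y}$ by $g^n$. This is an equivariant bundle gerbe. It is the pullback of the gerbe on the circle considered in [TX2, Remark 5.6], where Tu and Xu noticed that parallel transport fails to be flat.

A lift of $g$ at $x$ is a unitary function $f$ on $Y_x$ with $f(n\cdot y)=g^nf(y)$. So $L^g$ has holonomy $g$ along a suitably oriented loop lying over the base circle. The flat bundles $L^g$ on $M^g=M$ are therefore pairwise non-isomorphic. This disproves [TX2, Conjecture 5.5] and completes the proof of Theorem A.

In this example $\bar A=C_0(Y)\rtimes\mathbb Z$, with the dual action of $U(1)$. The Green–Julg theorem and Takai duality give
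$$K^0_{G,\alpha}(M)\cong K^0_c(T^2\times\mathbb R)\cong K^1(T^2)=\mathbb Z^2 .$$
The generator $t$ of $R(G)=\mathbb Z[t^{\pm1}]$ acts by a generating deck transformation. Hence $t^2-3t+1$ annihilates this group. That polynomial has no zero on the unit circle, so it is invertible in $S$. Theorem C gives $HP_0^G(A)=0$, which completes the proof of Corollary D. ∎
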